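\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of the expansion and CLT when $N/M\to0$]{A short proof of the asymptotic expansion and CLT for sample covariance matrices when $N/M\rightarrow0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $M\times N$ real matrix with standardized i.i.d.\ entries, and let $H=(X^TX-MI)/\sqrt{MN}$, where $N/M\to0$. Bao found the first correction to the expected Stieltjes transform of $H$ assuming $5+\delta$ moments, and a central limit theorem for Sobolev test functions assuming five moments. We give a short proof of both theorems which needs only four moments. It rests on one exact quadratic equation for the Stieltjes transform. The expectation of this equation gives the expansion, and its covariance with the exponential of a linear statistic gives the central limit theorem. The matrix is never truncated, and no cumulant expansion, local law or bound on its norm is used.
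\end{abstract}

\maketitle

\section{Introduction}

Sample covariance matrices have been studied since the work of Wishart \cite{W}. Let $X=[X_{jk}]_{M\times N}$ have i.i.d.\ real entries of mean zero and variance one. When $N/M$ has a positive limit, the spectral distribution of $X^TX/M$ converges to the law of Mar\v{c}enko and Pastur \cite{MP}. When $N/M\to0$, it collapses to the point $1$, and the natural object is
\begin{equation}\label{H}
H=\sqrt{\frac MN}\Big(\frac1MX^TX-I_N\Big).
\end{equation}
Bai and Yin \cite{BY} showed that the spectral distribution of $H$ converges to the semicircle law on $[-2,2]$.

For $z\in\mathbb C\setminus\mathbb R$, put
\[
G(z)=(H-z)^{-1},\qquad m_N(z)=\frac1N\Tr G(z),\qquad f_N(z)=\E m_N(z).
\]
The Stieltjes transform $f(z)$ of the semicircle law is the root of $f^2+zf+1=0$ whose imaginary part has the sign of $\im z$. For Wigner matrices, the correction to $f$ was computed by Khorunzhy, Khoruzhenko and Pastur \cite{KKP}. Bao \cite{Bao} computed it for $H$, and his expansion is the first result that we reprove. We write $\omega_4=\E X_{11}^4$ and $\kappa_4=\omega_4-3$.

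\begin{thm}\label{T1}
Let the entries of $X$ be real and i.i.d., with mean $0$, variance $1$ and $\omega_4<\infty$. Let $M=M(N)$ satisfy $N/M\to0$ as $N\to\infty$. Then for each fixed $z$ with $\im z>0$, writing $f=f(z)$,
\[
f_N(z)=f\bigg\{1-\sqrt{\frac NM}\,\frac{f^3}{1-f^2}+\frac1N\bigg(\frac{f^2}{(1-f^2)^2}+\kappa_4\frac{f^2}{1-f^2}\bigg)\bigg\}+o\bigg(\sqrt{\frac NM}\vee\frac1N\bigg).
\]
\end{thm}

\begin{rem}
This is Theorem 1.1 of \cite{Bao}, where $\E|X_{11}|^{5+\delta}<\infty$ is assumed. Chen and Pan \cite{CP} obtained a second-order centering under four moments, as part of their central limit theorem for analytic test functions; see Remark \ref{R3}.
\end{rem}

The second result concerns the linear eigenvalue statistic $\cL_N[\varphi]=\Tr\varphi(H)$. Gaussian limits for such statistics are well known when $N$ and $M$ are comparable \cite{BS,LP,Sh}. Write $\xi^\circ=\xi-\E\xi$ and
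\[
\|\varphi\|_s^2=\int(1+2|k|)^{2s}|\widehat\varphi(k)|^2dk,\qquad \widehat\varphi(k)=\frac1{2\pi}\int e^{ik\lambda}\varphi(\lambda)\,d\lambda .
\]

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, let $\varphi$ be a real function with $\|\varphi\|_s<\infty$ for some $s>3/2$. Then $\cL_N^\circ[\varphi]$ converges in distribution to the centered Gaussian law with variance
\begin{align}
V[\varphi]={}&\frac1{2\pi^2}\int_{-2}^2\int_{-2}^2\bigg(\frac{\varphi(\lambda_1)-\varphi(\lambda_2)}{\lambda_1-\lambda_2}\bigg)^2\frac{4-\lambda_1\lambda_2}{\sqrt{4-\lambda_1^2}\sqrt{4-\lambda_2^2}}\,d\lambda_1d\lambda_2\notag\\
&+\frac{\kappa_4}{4\pi^2}\bigg(\int_{-2}^2\frac{\varphi(\lambda)\lambda}{\sqrt{4-\lambda^2}}\,d\lambda\bigg)^2.\label{V}
\end{align}
\end{thm}

\begin{rem}
This is Theorem 1.2 of \cite{Bao}, where $\E|X_{11}|^5<\infty$ is assumed. Chen and Pan \cite{CP} assume four moments but analytic $\varphi$. Later work allows a population covariance matrix. Qiu, Li and Yao \cite{QLY} assume analytic $\varphi$, $6+\epsilon$ moments and $N^2=O(M)$. Ding and Wang \cite{DW} assume $\varphi\in C^2_c$, all moments and $M\asymp N^\alpha$.
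\end{rem}

The proof of Theorem \ref{T1} in \cite{Bao} truncates the entries, expands in cumulants twice, and needs separate estimates for the diagonal entries of an $M\times M$ resolvent. Theorem \ref{T2} then takes a different argument, with a second truncation and fourth moment bounds for $\Tr G$. The proof in \cite{CP} also truncates, and treats the mean and the fluctuations separately. The proof in \cite{DW} combines cumulant expansions with local laws.

Here both theorems come from the exact equation \eqref{exact}. Its random term is evaluated by a single lemma on products of two quadratic forms (Lemma \ref{L32}), in which uniform integrability replaces truncation and all higher moment estimates. The passage to Sobolev test functions rests on the exact integral \eqref{sumrule}, so we need no information on the location of the spectrum.

Several ingredients are borrowed. The Schur complement method is classical, and the use of \eqref{D} to sum the errors caused by deleting a column appears, for Wigner matrices, in the work of G\"otze and Tikhomirov \cite{GT}. From Shcherbina \cite{Sh}, whom \cite{Bao} also follows, we take the decomposition behind Lemma \ref{L31}, the passage from resolvent variances to Sobolev norms, and the extension of the central limit theorem by density. A rank-one form of her variance estimate is in \cite{GLPP}. Deriving a differential equation for the characteristic function follows \cite{LP,Sh}. Apart from elementary analysis, the only results we use without proof are the inequalities of Efron--Stein and Burkholder, stated below.

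Section 2 derives the exact equation and, as a first use of it, the semicircle law. Section 3 proves Theorem \ref{T1} from two lemmas, which are proved in Section 4. Section 5 proves Theorem \ref{T2}, with the facts about test functions left to the Appendix. Throughout,
\[
q=\sqrt{N/M},\qquad \eta=|\im z|,\qquad \zeta=z+q^{-1},\qquad \gamma=\Tr G,
\]
and $2\le N\le M$. A prime denotes the derivative in the spectral parameter. Constants $C$ do not depend on $N$ or $M$. They may depend on $\omega_4$ and, in a locally bounded way, on the spectral parameters in $\mathbb C\setminus\mathbb R$. A sequence of random variables is called \emph{bounded} if it is bounded by a nonrandom constant.

\section{Preliminaries And An Exact Equation}

From $z=-f-1/f$ we obtain $0<|f|<1$ and
\begin{equation}\label{f}
f'=\frac{f^2}{1-f^2},\qquad z+2f=-\frac f{f'},\qquad \frac{f(z)-f(w)}{z-w}=\frac{f(z)f(w)}{1-f(z)f(w)}.
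\end{equation}
Let $x$ be the first column of $X$, and let $\E_1$ denote expectation over $x$. For a complex symmetric $M\times M$ matrix $A$, put $Q(A)=x^TAx-\Tr A$ and $\|A\|_\HS^2=\Tr AA^*$.

\begin{lem}\label{L21}
Let $A,\widetilde A$ be complex symmetric matrices independent of $x$.

(i) We have $\E_1|Q(A)|^2\le(\omega_4+1)\|A\|_\HS^2$ and
\[
\E_1\{Q(A)Q(\widetilde A)\}=2\Tr A\widetilde A+\kappa_4\sum_jA_{jj}\widetilde A_{jj}.
\]

(ii) If $\|A\|_\HS\le C$, and $U_N$ is bounded and tends to $0$ in probability, then $\E\{|Q(A)|^2|U_N|\}\to0$. Here $U_N$ may depend on $x$ and $A$.
\end{lem}

\begin{proof}
Part (i) holds because the terms of
\[
Q(A)=\sum_jA_{jj}(x_j^2-1)+2\sum_{i<j}A_{ij}x_ix_j
\]
are orthogonal. For (ii), fix $T>0$ and write $Q(A)=Q_1+Q_2$, where
\[
Q_1=\sum_jA_{jj}\big(x_j^2\mathbf 1_{|x_j|\le T}\big)^\circ+2\sum_jx_j\sum_{i<j}A_{ij}x_i,\qquad
Q_2=\sum_jA_{jj}\big(x_j^2\mathbf 1_{|x_j|>T}\big)^\circ .
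\]
For martingale differences $d_j$, Burkholder's inequality \cite{Bu} and Minkowski's inequality give $\|\sum d_j\|_{L^4}^2\le C\sum\|d_j\|_{L^4}^2$. Conditionally on $A$, apply this once to the first sum in $Q_1$ and twice to the second. We get $\|Q_1\|_{L^4}^2\le C(T^4+\omega_4)$. The terms of $Q_2$ are orthogonal, so
\[
\E\{|Q(A)|^2|U_N|\}\le C(T^4+\omega_4)\|U_N\|_{L^2}+C\,\E\{X_{11}^4\mathbf 1_{|X_{11}|>T}\}.
\]
Let $N\to\infty$ and then $T\to\infty$.
\end{proof}

Write $(MN)^{-1/4}X=(y,B)$, where $y$ is the first column, and set
\[
G^{(1)}=(B^TB-\zeta)^{-1},\qquad \gamma^{(1)}=\Tr G^{(1)},\qquad R=(BB^T-\zeta)^{-1},
\]
\[
A=I_M-BG^{(1)}B^T=-\zeta R.
\]
The eigenvalues of $A$ are those of $-\zeta G^{(1)}$, together with $M-N+1$ ones. Also $A'=A(\zeta^{-1}+R)$. Hence
\begin{equation}\label{HS}
\|A\|_\HS^2\le M+N|\zeta|^2\eta^{-2}\le CM,\qquad \|A'\|_\HS\le2\eta^{-1}\|A\|_\HS .
\end{equation}
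The Schur complement formula reads $1/G_{11}=y^TAy-\zeta=a+\Delta$, where
\begin{equation}\label{a}
a=\frac{\Tr A}{\sqrt{MN}}-\zeta=-z-q+\frac qN-(1+qz)\frac{\gamma^{(1)}}N,\qquad \Delta=\frac{Q(A)}{\sqrt{MN}}.
\end{equation}
Thus $a$ is a function of $B$, and $\E_1\Delta=0$. By Lemma \ref{L21}(i) and \eqref{HS},
\begin{equation}\label{Delta}
\E_1|\Delta|^2+\E_1|\Delta'|^2\le C/N.
\end{equation}
Next, logarithmic differentiation of $G_{11}=\det(B^TB-\zeta)/\det(H-z)$ gives
\begin{equation}\label{D}
D:=\gamma-\gamma^{(1)}=G_{11}'/G_{11}.
\end{equation}
We have the deterministic bounds
\begin{equation}\label{bounds}
|G_{11}|,\ |1/a|,\ |D|\le\eta^{-1}.
\end{equation}
Indeed, $a+\Delta=H_{11}-z-h^TG^{(1)}h$ with the real vector $h=B^Ty$. So $\im(a+\Delta)/\im z\le-1$, and applying $\E_1$ gives the same for $a$. The bound on $D$ follows from $|G_{11}'|\le(G^*G)_{11}=|\im G_{11}|/\eta$.

Let $\Delta_k$ be defined like $\Delta=\Delta_1$, with the $k$-th column in place of the first.

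\begin{lem}\label{L22}
Put $P_N(u)=1+(z+q-q/N)u+(1+qz)u^2$ and $S=\sum_{k=1}^NG_{kk}\Delta_k$. Then
\begin{equation}\label{exact}
NP_N(m_N)=(1+qz)m_N'+S.
\end{equation}
\end{lem}

\begin{proof}
Insert \eqref{a} into $1=G_{11}(a+\Delta)$, and use $G_{11}\gamma^{(1)}=G_{11}\gamma-G_{11}'$ from \eqref{D}. This gives
\[
1+(z+q-q/N)G_{11}+(1+qz)m_NG_{11}=(1+qz)G_{11}'/N+G_{11}\Delta_1 .
\]
The same identity holds for each of the $N$ columns. Add them.
\end{proof}

The semicircle law follows at once. By \eqref{Delta} and \eqref{bounds}, $\E|S|\le C\sqrt N$, so \eqref{exact} gives $\E|1+zm_N+m_N^2|\le C(q+N^{-1/2})$. On the other hand,
\[
1+zm_N+m_N^2=(m_N-f)(m_N+f+z),\qquad |m_N+f+z|\ge\eta,
\]
since $\im m_N$, $\im f$ and $\im z$ have the same sign. Thus $\E|m_N-f|\to0$. Using \eqref{a}--\eqref{bounds}, we deduce in turn that
\begin{equation}\label{lim1}
m_N,\quad \gamma^{(1)}/N,\quad 1/a,\quad G_{11}\ \longrightarrow\ f\qquad\text{in probability.}
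\end{equation}

If random holomorphic functions are bounded on each compact set and converge in probability at each point to a holomorphic function, then their derivatives converge in $L^1$. This follows from Cauchy's formula and dominated convergence. Hence \eqref{lim1} and \eqref{D} also give
\begin{equation}\label{lim2}
m_N'\to f',\qquad (\gamma^{(1)})'/N\to f',\qquad D\to f'/f\qquad\text{in probability.}
\end{equation}
All the sequences in \eqref{lim1} and \eqref{lim2} are bounded, so they converge in $L^1$ as well.

\section{Asymptotic Expansion For $f_N(z)$}

We need two lemmas, whose proofs are in Section 4.

\begin{lem}\label{L31}
For $z\in\mathbb C\setminus\mathbb R$ we have $\Var\gamma(z):=\E|\gamma^\circ(z)|^2\le C$.
\end{lem}

\begin{lem}\label{L32}
Let $U_N$ and $\widetilde U_N$ be bounded, let $\widetilde U_N$ be a function of $B$, and suppose that $U_N-\widetilde U_N\to0$ in probability. Then for fixed $z,w\in\mathbb C\setminus\mathbb R$ and $p=0,1$,
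\[
N\E\{\Delta(z)\,\partial_w^p\Delta(w)\,U_N\}=\partial_w^p\sigma(z,w)\,\E\widetilde U_N+o(1),
\]
where
\[
\sigma(z,w)=\kappa_4+\frac2{1-f(z)f(w)}.
\]
\end{lem}

For Theorem \ref{T1} we only need $p=0$, $w=z$ and a constant $\widetilde U_N$.

\begin{proof}[Proof of Theorem \ref{T1}]
Since $P_N$ is quadratic,
\[
NP_N(m_N)=NP_N(f_N)+P_N'(f_N)\gamma^\circ+(1+qz)(\gamma^\circ)^2/N,
\]
where $P_N'=dP_N/du$. We have $P_N'(f_N)\to z+2f=-f/f'$. So Lemma \ref{L31} and \eqref{lim2} turn \eqref{exact} into
\begin{equation}\label{master}
NP_N(f_N)-\frac f{f'}\,\gamma^\circ=f'+S+\varepsilon_N,\qquad \E|\varepsilon_N|\to0.
\end{equation}
The columns are exchangeable, $\E_1\Delta=0$, and $G_{11}-1/a=-\Delta G_{11}/a$. Therefore Lemma \ref{L32}, with $U_N=G_{11}/a$ and $\widetilde U_N=f^2$, gives
\begin{equation}\label{ES}
\E S=N\E\{\Delta(G_{11}-1/a)\}=-N\E\{\Delta^2G_{11}/a\}\longrightarrow-f^2\sigma(z,z)=-\kappa_4f^2-2f'.
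\end{equation}
Taking expectations in \eqref{master}, we find
\begin{equation}\label{mean}
P_N(f_N)=-\frac{f'+\kappa_4f^2}N+o\Big(\frac1N\Big).
\end{equation}
On the other hand, $f_N\to f$ and $1+zf=-f^2$, so
\begin{align*}
P_N(f_N)&=(f_N-f)(f_N+f+z)+qf_N(1+zf_N-1/N)\\
&=(f_N-f)\big(-f/f'+o(1)\big)-qf^3+o(q).
\end{align*}
Comparing the two expressions yields
\[
f_N-f=-qf^2f'+\frac{f'}{Nf}\,(f'+\kappa_4f^2)+o\Big(q+\frac1N\Big).
\]
Since $f'=f^2/(1-f^2)$, this is the assertion.
\end{proof}

\begin{rem}\label{R3}
Up to $o(1/N)$, equation \eqref{mean}, written in the unknown $f_N-f$, is the quadratic equation that defines the centering in \cite{CP}.
\end{rem}

\section{Variance Estimates}

\begin{proof}[Proof of Lemma \ref{L31}]
By \eqref{D}, $D=-(a'+\Delta')/(a+\Delta)$. Hence
\begin{equation}\label{delta}
\delta:=D+\frac{a'}a=-\frac{\Delta'+D\Delta}a,
\end{equation}
and $\gamma-\delta=\gamma^{(1)}-a'/a$ is a function of $B$.

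The Efron--Stein inequality \cite{ES} states that a square integrable symmetric function $\xi$ of $N$ i.i.d.\ variables satisfies $\Var\xi\le N\E|\xi-\E_1\xi|^2$. Replacing $\E_1\xi$ by any other function of the last $N-1$ variables can only increase the right side. Applying this to $\gamma$, and then using $|D|\le\eta^{-1}$, Lemma \ref{L21}(i) and the second bound in \eqref{HS}, we get
\begin{equation}\label{var}
\Var\gamma\le N\E|\delta|^2\le\frac{10(\omega_4+1)}{M\eta^2}\,\E\frac{\|A\|_\HS^2}{|a|^2}.
\end{equation}
The right side is at most $C$ by \eqref{HS} and \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L32}]
By Lemma \ref{L21}(i),
\[
\sigma_N(z,w):=N\E_1\{\Delta(z)\Delta(w)\}=\frac2M\Tr A(z)A(w)+\frac{\kappa_4}M\sum_jA_{jj}(z)A_{jj}(w).
\]
The description of the eigenvalues of $A$ gives
\[
\frac1M\Tr A(z)A(w)=1-\frac{N-1}M+(1+qz)(1+qw)\,\frac1N\Tr G^{(1)}(z)G^{(1)}(w).
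\]
The last trace equals $(\gamma^{(1)}(z)-\gamma^{(1)}(w))/(z-w)$ if $w\ne z$, and $(\gamma^{(1)})'(z)$ if $w=z$. By \eqref{lim1}, \eqref{lim2} and \eqref{f}, the right side therefore tends to $1/(1-f(z)f(w))$ in probability.

For the diagonal entries, let $b_j$ be the $j$-th row of $B$. Then
\[
|A_{jj}-1|=|b_jG^{(1)}b_j^T|\le\eta^{-1}|b_j|^2,\qquad \E|b_j|^4\le\frac{N^2\omega_4}{MN}=\omega_4q^2 .
\]
So $\E|A_{jj}(z)A_{jj}(w)-1|\le Cq$, and we conclude that $\sigma_N\to\sigma$ in probability.

The function $\sigma_N$ is holomorphic in $w$ and, by \eqref{Delta}, bounded on compact sets. As in Section 2, it follows that $\partial_w^p\sigma_N\to\partial_w^p\sigma$ in $L^1$ for $p=0,1$. Hence
\[
N\E\{\Delta(z)\,\partial_w^p\Delta(w)\,\widetilde U_N\}=\E\{\partial_w^p\sigma_N(z,w)\,\widetilde U_N\}=\partial_w^p\sigma(z,w)\,\E\widetilde U_N+o(1).
\]
Finally, $\sqrt N\Delta=Q(A/\sqrt M)$ and $\sqrt N\Delta'=Q(A'/\sqrt M)$, and both matrices have bounded Hilbert--Schmidt norm by \eqref{HS}. By Lemma \ref{L21}(ii) and the Cauchy--Schwarz inequality, replacing $\widetilde U_N$ by $U_N$ on the left costs $o(1)$.
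\end{proof}

\section{CLT For Linear Eigenvalue Statistics}

Put $r_z(\lambda)=(\lambda-z)^{-1}$. Let $\mathcal R$ be the set of finite sums $\varphi=\sum_l\alpha_lr_{z_l}$, with $z_l\notin\mathbb R$, in which the terms come in conjugate pairs $\alpha r_z+\bar\alpha r_{\bar z}$. Define
\[
K(z,w)=f'(z)\,\partial_w\{f(w)\sigma(z,w)\}=f'(z)f'(w)\bigg(\kappa_4+\frac2{(1-f(z)f(w))^2}\bigg).
\]
The following lemma is proved in the Appendix.

\begin{lem}\label{L51}
Let $s>3/2$, and let $\mathcal H_s$ be the space of real functions with $\|\varphi\|_s<\infty$.

(i) For $\varphi\in\mathcal H_s$ we have $\Var\cL_N[\varphi]\le C\|\varphi\|_s^2$, where $C$ depends only on $s$ and $\omega_4$.

(ii) The set $\mathcal R$ is dense in $\mathcal H_s$, and $V$ is continuous on $\mathcal H_s$.

(iii) For $\varphi=\sum_l\alpha_lr_{z_l}\in\mathcal R$ we have $V[\varphi]=\sum_{j,l}\alpha_j\alpha_lK(z_j,z_l)$.
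\end{lem}

\begin{proof}[Proof of Theorem \ref{T2}]
We must show that, for every real $t$,
\[
Z_N(t):=\E\exp(it\cL_N^\circ[\varphi])\longrightarrow\exp(-t^2V[\varphi]/2).
\]
By Lemma \ref{L51}(i), replacing $\varphi$ by $\psi$ changes $Z_N(t)$ by at most $C|t|\,\|\varphi-\psi\|_s$. By Lemma \ref{L51}(ii), we may therefore assume that $\varphi=\sum_l\alpha_lr_{z_l}\in\mathcal R$. Then $\cL_N[\varphi]=\sum_l\alpha_l\gamma(z_l)$.

Fix $t$, and with $\delta$ as in \eqref{delta} put
\[
\Lambda=\sum_l\alpha_l\delta(z_l),\qquad F=\exp(it\cL_N^\circ[\varphi]),\qquad \widetilde F=Fe^{-it\Lambda},\qquad \widehat F=\widetilde F\int_0^1e^{iut\Lambda}du .
\]
The variable $\Lambda$ is real, so $|F|,|\widetilde F|,|\widehat F|\le1$. Moreover $\widetilde F$ is a function of $B$, because $\gamma-\delta$ is, and
\[
F-\widetilde F=it\Lambda\widehat F .
\]
By \eqref{var}, $\E\Lambda^2\le C/N$. Thus $F-\widetilde F$ and $\widehat F-\widetilde F$ tend to $0$ in probability, and $\E\widetilde F=Z_N(t)+o(1)$.

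We now repeat the computation \eqref{ES} with the weight $F$, which is a symmetric function of the columns. With $\Delta$, $a$ and $G_{11}$ evaluated at $z$,
\begin{equation}\label{ESF}
\E\{SF\}=N\E\{\Delta(G_{11}F-\widetilde F/a)\}=-N\E\{\Delta^2G_{11}F/a\}+itN\E\{\Delta\Lambda\widehat F/a\}.
\end{equation}
By Lemma \ref{L32} and \eqref{ES}, the first term on the right is $Z_N(t)\,\E S+o(1)$. In the second term we substitute
\[
\delta(w)=-\frac1{a(w)}\,\Delta'(w)-\frac{D(w)}{a(w)}\,\Delta(w).
\]
The coefficients $1/a(w)$ and $D(w)/a(w)$ are bounded, and they tend in probability to $f(w)$ and $f'(w)$ by \eqref{lim1} and \eqref{lim2}. So Lemma \ref{L32} gives
\begin{align*}
N\E\{\Delta(z)\delta(w)\widehat F/a(z)\}&=-f(z)\big\{f(w)\partial_w\sigma(z,w)+f'(w)\sigma(z,w)\big\}Z_N(t)+o(1)\\
&=-\frac{f(z)}{f'(z)}\,K(z,w)Z_N(t)+o(1).
\end{align*}
Thus \eqref{ESF} becomes
\[
\E\{S^\circ F\}=-it\,\frac{f(z)}{f'(z)}\sum_l\alpha_lK(z,z_l)\,Z_N(t)+o(1).
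\]

The derivation of \eqref{master} is valid for every $z\in\mathbb C\setminus\mathbb R$. Centering that equation gives $-(f/f')\gamma^\circ=S^\circ+\varepsilon_N^\circ$. Hence
\[
\E\{\gamma^\circ(z)F\}=it\sum_l\alpha_lK(z,z_l)\,Z_N(t)+o(1).
\]
By Lemma \ref{L51}(iii), for each fixed $t$,
\[
\frac{d}{dt}Z_N(t)=i\sum_j\alpha_j\E\{\gamma^\circ(z_j)F\}=-tV[\varphi]Z_N(t)+o(1).
\]
The derivative of $e^{t^2V[\varphi]/2}Z_N(t)$ therefore tends to $0$ pointwise. By Lemma \ref{L31}, it is bounded on compact sets of $t$, uniformly in $N$. Since $Z_N(0)=1$, dominated convergence gives $e^{t^2V[\varphi]/2}Z_N(t)\to1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L51}]
(i) Let $z=\mu+i\eta$ with $\eta>0$. We first show that, for every value of $B$,
\begin{equation}\label{sumrule}
\int_{\mathbb R}\frac{\|A(\mu+i\eta)\|_\HS^2}{|a(\mu+i\eta)|^2}\,d\mu=\frac{\pi M}\eta .
\end{equation}
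Put $b=1+\Tr R/\sqrt{MN}$. Then $a=-\zeta b$, $A=-\zeta R$ and $\im b=\eta\|R\|_\HS^2/\sqrt{MN}>0$. Therefore
\[
\frac{\|A\|_\HS^2}{|a|^2}=\frac{\|R\|_\HS^2}{|b|^2}=\frac{\sqrt{MN}}\eta\,\im\Big(1-\frac1b\Big).
\]
The function $1-1/b$ is rational in $z$, has no pole in the upper half-plane, and equals $-1/(qz)+O(|z|^{-2})$ at infinity. Closing the line $\im z=\eta$ by a large upper semicircle shows that the integral of its imaginary part is $\pi/q$. This proves \eqref{sumrule}.

Set $v(k)=\Var\Tr e^{-ikH}$, an even function of $k$. For $\im z>0$ we have
\begin{equation}\label{fourier}
r_z(\lambda)=i\int_0^\infty e^{-ik\lambda}e^{ikz}dk .
\end{equation}
So Plancherel's theorem, \eqref{var} and \eqref{sumrule} give
\[
2\pi\int_0^\infty e^{-2k\eta}v(k)\,dk=\int_{\mathbb R}\Var\gamma(\mu+i\eta)\,d\mu\le\frac{10\pi(\omega_4+1)}{\eta^3}.
\]
Multiplying by $e^{-\eta}\eta^{2s-1}$ and integrating over $\eta>0$, we obtain
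\[
\int_{\mathbb R}(1+2|k|)^{-2s}v(k)\,dk\le10(\omega_4+1)\frac{\Gamma(2s-3)}{\Gamma(2s)}.
\]
Since $\cL_N^\circ[\varphi]=\int\widehat\varphi(k)(\Tr e^{-ikH})^\circ dk$, the Cauchy--Schwarz inequality proves (i).

(ii) By \eqref{fourier} and its complex conjugate, $\widehat r_{\mu\pm i}(k)=\pm ie^{ik\mu-|k|}\mathbf 1_{\pm k>0}$. Suppose a complex function $\psi$ with $\|\psi\|_s<\infty$ is orthogonal to every $r_z$ in the inner product of $\|\cdot\|_s$. Then the two integrable functions $(1+2|k|)^{2s}\widehat\psi(k)e^{-|k|}\mathbf 1_{\pm k>0}$ have zero Fourier transform, so $\psi=0$. Thus the complex span of the $r_z$ is dense. Taking real parts does not increase $\|\cdot\|_s$, so $\mathcal R$ is dense in $\mathcal H_s$.

For $s>3/2$ we have $\|\varphi\|_\infty+\|\varphi'\|_\infty\le\int(1+|k|)|\widehat\varphi(k)|dk\le C\|\varphi\|_s$. Hence \eqref{V} is a bounded quadratic form on $\mathcal H_s$.

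(iii) Write $g(\theta)=\varphi(2\cos\theta)=\sum_{k\in\mathbb Z}c_ke^{ik\theta}$, where $c_{-k}=c_k$ is real. The second term of \eqref{V} is $\kappa_4c_1^2$. In the first term, substitute $\lambda_j=2\cos\theta_j$ and use
\[
\frac{1-\cos\theta_1\cos\theta_2}{(\cos\theta_1-\cos\theta_2)^2}=\frac1{|e^{i\theta_1}-e^{i\theta_2}|^2}+\frac1{|e^{i\theta_1}-e^{-i\theta_2}|^2}.
\]
By the evenness of $g$ and Parseval's identity, that term equals
\[
\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{|g(\theta+u)-g(\theta)|^2}{|e^{iu}-1|^2}\,d\theta\,du
=\sum_{k\in\mathbb Z}\frac{c_k^2}{2\pi}\int_{-\pi}^\pi\bigg|\frac{e^{iku}-1}{e^{iu}-1}\bigg|^2du=\sum_{k\in\mathbb Z}|k|c_k^2 .
\]
This gives the familiar form $V[\varphi]=\kappa_4c_1^2+2\sum_{k\ge1}kc_k^2$ of the variance (cf.\ \cite{CP}). Since $z=-f-1/f$ and $|f|<1$,
\[
r_z(2\cos\theta)=\frac f{1+2f\cos\theta+f^2}=\frac f{1-f^2}\sum_{k\in\mathbb Z}(-f)^{|k|}e^{ik\theta}.
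\]
Hence $c_k=-\sum_l\alpha_lf'(z_l)(-f(z_l))^{k-1}$ for $k\ge1$. Now (iii) follows from $\sum_{k\ge1}ku^{k-1}=(1-u)^{-2}$, applied with $u=f(z_j)f(z_l)$.
\end{proof}

\end{document}
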